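\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Coefficient assignment and feedback cyclisation]%
{Coefficient assignment and feedback cyclisation over $\bR[y]$ and $\bZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which reachable linear systems over $\bR[y]$ admit
  arbitrary assignment of the characteristic polynomial by state
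  feedback. In odd dimensions all of them do. In even dimensions it is
  necessary and sufficient that some feedback, depending continuously
  on the real variable~$y$, leaves no real eigenvalue. The proof rests
  on a criterion for feedback cyclisation over principal ideal domains
  of characteristic zero, in which the only non-local obstruction is a
  symmetric bilinear form. Over $\bZ$ this obstruction is given by
  quadratic reciprocity, and cyclisability is decidable.
\end{abstract}

\maketitle

\section{Feedback cyclisation over principal ideal domains}

\subsection*{Coefficient assignment and cyclisation}

Let $R$ be a commutative ring. A {\it system\/} of dimension $n \geq 1$
over~$R$ is a pair of matrices $A \in R^{n \times n}$,
$B \in R^{n \times m}$. It is {\it reachable\/} if the columns of
$B, AB, \dots, A^{n-1}B$ generate~$R^{n}$. It is {\it coefficient
assignable\/} if every monic polynomial of degree~$n$ over~$R$ is the
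characteristic polynomial of $A+BF$ for some $F \in R^{m \times n}$. A
{\it cyclisation\/} is a pair $F \in R^{m \times n}$, $u \in R^{m}$ such
that
\[
  \delta(F,u) = \det\big(Bu,\ (A+BF)Bu,\ \dots,\ (A+BF)^{n-1}Bu\big)
\]
is a unit. If this unit can be taken to be~$c$ we call the system {\it
$c$-cyclisable}. A cyclisable system is coefficient assignable, as one
sees by putting $A+BF$ into companion form. Over a field there is no
obstruction:

\begin{theorem}[\textsc{Heymann} \cite{Hey}]
  \label{thm:heymann}
  Every reachable system over a field is cyclisable, and hence
  coefficient assignable.
\end{theorem}

The ring $\bR[y]$ is of special interest because linear differential
equations with commensurate delays are systems over it, with $y$ the
delay operator. \textsc{Morse} \cite{Mor} showed that any product of
linear factors can be assigned to a reachable system over this ring.
Nevertheless \textsc{Bumby}, \textsc{Sontag}, \textsc{Sussmann} and
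\textsc{Vasconcelos} \cite{BSSV} found that Theorem~\ref{thm:heymann}
fails over $\bR[y]$ and over~$\bZ$, already for $n=2$, where cyclisation
comes down to a quadratic congruence.

This leaves the problem of deciding {\it which\/} reachable systems over
these rings are coefficient assignable, and which are cyclisable. Later
work treats low dimensions (see \cite{Sch88}, and \cite{Sch17} for a
related conjecture on \textsc{Toeplitz} pencils), dynamic feedback
\cite{BKS1}, and continuous families \cite{HS,SW}. The two properties
differ over some principal ideal domains \cite{BKS2}. We know of no
earlier criterion for either that is valid in all dimensions.

\medbreak

We solve both problems over~$\bR[y]$, and the cyclisation problem
over~$\bZ$. The two properties depend only on~$A$ and on the image~$V$
of~$B$. Over a principal ideal domain we may therefore assume, as we
shall, that {\it the $m$ columns of~$B$ are linearly independent}. If
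$m=1$, a reachable system is trivially cyclisable.

\begin{definition}
  \label{def:real}
  Let $(A,B)$ be reachable over~$\bR[y]$, with $n$ even.

  If $y \in \bR$ and the image of~$B(y)$ is a line~$\bR x$, the {\it
  sign at~$y$\/} is the sign of
  $\det(x, A(y)x, \dots, A(y)^{n-1}x)$.

  If $m=2$, the planes
  \[
    E_{y}(s:t) = \big\{ (x,u) \in \bR^{n} \oplus \bR^{2} \,\big|\,
    sx = t\big(A(y)x + B(y)u\big) \big\}
  \]
  form a trivial vector bundle over $\bR \times \bR P^{1}$, see
  \S\ref{sec:real}. Fix a trivialisation. A linear functional~$\phi$ on
  $\bR^{n} \oplus \bR^{2}$ which is non-zero on every plane $E_{y}(s:t)$,
  for a given~$y$, defines a loop in $\bR^{2} \setminus \{0\}$. We write
  $\omega_{y}(\phi)$ for its winding number, and $I(y)$ for the set of
  winding numbers so obtained.
\end{definition}

Each $I(y)$ turns out to be a finite interval of integers.

\begin{theorem}
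  \label{thm:real}
  Let $(A,B)$ be a reachable system of dimension~$n$ over~$\bR[y]$. If
  $n$ is odd, the system is cyclisable. If $n$ is even, the following
  are equivalent:
  \begin{enumerate}
  \item The system is cyclisable.
  \item The system is coefficient assignable.
  \item There is a continuous map $F \colon \bR \to \bR^{m \times n}$
    such that $A(y) + B(y)F(y)$ has no real eigenvalue for any
    $y \in \bR$.
  \item Either $m=1$; or $m=2$ and any two of the sets $I(y)$ meet; or
    $m \geq 3$ and the signs at all real points where $B$ has rank one
    agree.
  \end{enumerate}
\end{theorem}

Thus a single topological obstruction governs the assignment of all
polynomials, and it is detected by two values of~$y$.

Theorem~\ref{thm:real} is deduced from a result for general rings. For
$m=2$ and $n$ even we attach to every cyclisation over an extension of
the field of fractions a symmetric bilinear form, its {\it
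\textsc{Hankel} form\/} (Definition~\ref{def:beta}). We write $\oo_{v}$
and $K_{v}$ for the completions of a principal ideal domain and of its
field of fractions at a prime~$v$.

\begin{theorem}
  \label{thm:main}
  Let $R$ be a principal ideal domain of characteristic zero, not a
  field, with field of fractions~$K$. Let $(A,B)$ be reachable over~$R$
  with $m \geq 2$, and let $c$ be a unit of~$R$.
  \begin{enumerate}
  \item If $n$ is odd or $m \geq 3$, the system is $c$-cyclisable
    over~$R$ if and only if it is $c$-cyclisable over every~$\oo_{v}$.
  \item If $n$ is even and $m=2$, the system is $c$-cyclisable over~$R$
    if and only if there is a symmetric bilinear form~$q$ over~$K$ such
    that, for every~$v$, some cyclisation over~$\oo_{v}$ with
    determinant~$c$ has \textsc{Hankel} form isometric to
    $q \otimes K_{v}$.
  \end{enumerate}
\end{theorem}

For $R = \bC[y]$ these conditions always hold, in agreement with a
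conjecture going back to \cite{BSSV}. Our concern is with rings for which
they can fail.

\begin{theorem}
  \label{thm:Z}
  Let $(A,B)$ be reachable over~$\bZ$ with $m \geq 2$, and let
  $c = \pm 1$. Suppose that the system is $c$-cyclisable over~$\bZ_{p}$
  for every prime~$p$ modulo which $B$ has rank one. Then it is
  $c$-cyclisable over~$\bZ$, with one possible exception: $m=2$, $n$ is
  even, the smaller controllability index over~$\bQ$ is~$2$, and $c$ is
  one particular sign. In that case the system is $c$-cyclisable if and
  only if there are cyclisations with determinant~$c$ over all
  the~$\bZ_{p}$ whose \textsc{Hankel} forms have \textsc{Hasse}
  invariants with product~$1$.

  In particular, the system is cyclisable if $B$ has rank at least two
  modulo every prime, and cyclisability over~$\bZ$ is decidable.
\end{theorem}

The non-local obstruction does occur. Consider
\begin{equation}
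  \label{eq:example}
  A = \begin{pmatrix} 0&0&1&0 \\ \alpha&0&0&\rho \\ 0&0&0&0 \\ 0&-1&0&0
      \end{pmatrix} , \qquad
  B = \begin{pmatrix} 0&0 \\ 0&0 \\ 1&0 \\ 0&\mu \end{pmatrix} .
\end{equation}
For $(\alpha, \rho, \mu) = (2y^{2}-1,\, y^{3}-y,\, 1)$ this is a
reachable system over~$\bR[y]$ which is not coefficient assignable,
although $B$ is constant of rank two. For
$(\alpha, \rho, \mu) = (3, 17, 19)$ it is $(-1)$-cyclisable over
every~$\bZ_{p}$, but not cyclisable over~$\bZ$. Both claims are verified
at the end of the paper.

\subsection*{Structure of the paper}

In the rest of \S1 we describe cyclisations by chains of states, as in
\textsc{Hautus}'s proof of Theorem~\ref{thm:heymann} \cite{Hau}. For two
inputs we then turn the problem into the equation $\res(f,g) = d$ for a
pair of polynomials.

In \S\ref{sec:main} we prove Theorem~\ref{thm:main} by choosing one
coordinate at a time. This is the fibration method for strong
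approximation (compare \cite{CX}), but the argument is self-contained.
That a symmetric form should be the right invariant is suggested by
\textsc{Cazanave}'s classification of rational functions up to algebraic
homotopy \cite{Caz}.

In \S\ref{sec:real} we prove Theorem~\ref{thm:real}. The bundle~$E$ is
that of \textsc{Martin} and \textsc{Hermann} \cite{MH}. The relation
between winding numbers and signatures is the classical theorem of
\textsc{Hermite} and \textsc{Hurwitz}, which \textsc{Brockett}
\cite{Bro} used to study spaces of real rational functions.

The integers are treated in \S\ref{sec:Z}. In geometric terms, a
cyclisation with two inputs gives a nowhere vanishing section of a rank
two bundle on the projective line over~$R$. Line subbundles of such
bundles have been studied by \textsc{Hanna} \cite{Han} and, over~$\bZ$,
by \textsc{Smirnov} \cite{Smi}.

\subsection*{Conventions}

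From now on $R$ and $K$ are as in Theorem~\ref{thm:main}, and $k_{v}$ is
the residue field at~$v$. For a submodule $U \subseteq R^{n}$ we write
$U(v)$ for its image in~$k_{v}^{n}$. For a finite set~$S$ of primes,
$R_{S}$ is the ring of elements of~$K$ that are integral outside~$S$. A
{\it form\/} is a non-degenerate symmetric bilinear form or its
\textsc{Gram} matrix, and $\cong$ denotes isometry. We use three standard
facts without further comment.
\begin{itemize}
\item The ring $R_{S}$ is dense in
  $\prod_{v \in S} K_{v} \times \prod_{v \in T} \oo_{v}$ for every finite
  set~$T$ of primes disjoint from~$S$.
\item The isometry class of a form over~$K_{v}$ is a locally constant
  function of its matrix. If $v \nmid 2$, an invertible symmetric matrix
  over~$\oo_{v}$ can be diagonalised over~$\oo_{v}$.
\item Let $D$ be a homogeneous polynomial of positive degree over~$K_{v}$
  with $D(z) \neq 0$. If $z'$ is close to~$z$ and $d$ is close to~$D(z)$,
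  then $D(tz') = d$ for some~$t$ close to~$1$, since the characteristic
  is zero. We call this {\it rescaling}. It allows us to move~$z$
  slightly, without changing~$D(z)$, so as to avoid the zeros of a given
  non-zero homogeneous polynomial.
\end{itemize}

\subsection*{Chains of states}

Inputs $u_{0}, \dots, u_{j-1} \in R^{m}$ determine a {\it chain\/}
$x_{1}, \dots, x_{j}$ by $x_{0} = 0$ and $x_{i+1} = Ax_{i} + Bu_{i}$. The
system is $c$-cyclisable if and only if there is a chain with
$\det(x_{1}, \dots, x_{n}) = c$. Indeed, a cyclisation gives the chain
$x_{i} = (A+BF)^{i-1}Bu$. Conversely, put $u = u_{0}$, $Fx_{i} = u_{i}$
for $1 \leq i < n$, and $Fx_{n} = 0$.

Given a chain $x_{1}, \dots, x_{j}$, let $Y_{j}$ be its span and put
$U_{j} = Y_{j} + V + R\,Ax_{j}$; in particular $U_{0} = V$. Then
$AY_{j} \subseteq U_{j}$, and for every choice of
$x_{j+1} \in Ax_{j} + V$ we have
\begin{equation}
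  \label{eq:U}
  U_{j} = Y_{j+1} + V \qquad \text{and} \qquad
  U_{j+1} = U_{j} + R\,Ax_{j+1} \ .
\end{equation}
For a chain of length $n-1$ let $J$ be the ideal of all
$\det(x_{1}, \dots, x_{n-1}, x)$ with $x \in V$. The determinants of its
extensions to length~$n$ form the coset
\begin{equation}
  \label{eq:coset}
  \det(x_{1}, \dots, x_{n-1}, Ax_{n-1}) + J \ .
\end{equation}

\begin{lemma}
  \label{lem:field}
  Consider a reachable system over a field~$k$.
  \begin{enumerate}
  \item If $U_{j} \neq k^{n}$, there is $x \in Ax_{j} + V$ with
    $Ax \notin U_{j}$. No such $x$ lies in~$Y_{j}$.
  \item If $\dim V \geq 2$, there is a chain of length $n-1$ with
    $J \neq 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The space $U_{j}$ is spanned by $Y_{j}$ and the coset $Ax_{j} + V$. If
  $A$ mapped this coset into~$U_{j}$, then $U_{j}$ would be an invariant
  subspace containing~$V$, hence all of~$k^{n}$. Together with
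  $AY_{j} \subseteq U_{j}$ this proves~(1).

  For~(2) we construct linearly independent $x_{1}, \dots, x_{j}$ with
  $\dim U_{j} \geq \min(n, j+2)$, by induction on $j \leq n-1$. If
  $U_{j} \neq k^{n}$ we use~(1) to choose~$x_{j+1}$. Otherwise we take
  any element of $Ax_{j} + V$ outside~$Y_{j}$. In the end
  $Y_{n-1} + V = U_{n-2} = k^{n}$, so $J \neq 0$.
\end{proof}

\begin{lemma}
  \label{lem:local}
  Let $(A,B)$ be reachable over~$R$, and let $c$ be a unit.
  \begin{enumerate}
  \item If $\dim V(v) \geq 2$, the system is $c$-cyclisable
    over~$\oo_{v}$.
  \item Suppose that $V(v)$ is spanned by the image of $x \in V$, and
    that $v \nmid n$. Then the system is $c$-cyclisable over~$\oo_{v}$ if
    and only if $c / \det(x, Ax, \dots, A^{n-1}x)$ is an $n$th power
    in~$k_{v}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(1), lift the inputs of the chain in Lemma~\ref{lem:field}~(2).
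  Then $J = \oo_{v}$, and \eqref{eq:coset} contains~$c$. In case~(2) the
  determinant $\det(x, \dots, A^{n-1}x)$ is a unit at~$v$ by
  reachability. A chain with $x_{1} \equiv tx$ has determinant congruent
  to $t^{n} \det(x, \dots, A^{n-1}x)$ modulo~$v$. For the converse apply
  \textsc{Hensel}'s lemma to the chains $x_{i} = tA^{i-1}x$.
\end{proof}

\subsection*{Two inputs: resultants and Hankel forms}

Suppose $m=2$. For a linear functional~$\phi$ on $R^{n} \oplus R^{2}$
consider the linear map $R^{2n} \to R^{2n}$,
\[
  (u_{0}, \dots, u_{n-1}) \mapsto
  \big( \phi(x_{0}, u_{0}), \dots, \phi(x_{n-1}, u_{n-1}),\ x_{n} \big) \ ,
\]
where the $x_{i}$ are the chain with the given inputs. Its determinant
$\Delta(\phi)$ is homogeneous of degree~$n$ in~$\phi$.

\begin{lemma}
  \label{lem:Delta}
  After multiplying $\Delta$ by a sign depending only on~$n$, the
  following holds over any commutative ring. If $(F,u)$ is a cyclisation
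  and $\phi(x,w) = \det(u, w - Fx)$, then $\Delta(\phi) = \delta(F,u)$.
  Every $\phi$ for which $\Delta(\phi)$ is a unit arises in this way.
\end{lemma}

\begin{proof}
  Let $F$ be arbitrary and $u$ unimodular; the latter is automatic for a
  cyclisation. Choose $u'$ with $\det(u,u') = 1$. The substitution
  $u_{i} = Fx_{i} + \lambda_{i} u + \mu_{i} u'$ is block triangular with
  determinant~$1$. It gives $\phi(x_{i}, u_{i}) = \mu_{i}$, and if all
  $\mu_{i}$ vanish then
  $x_{n} = \sum_{i} \lambda_{i} (A+BF)^{n-1-i} Bu$. Hence
  $\Delta(\phi) = \pm \delta(F,u)$.

  If $\Delta(\phi)$ is a unit, the first row of the matrix shows that
  $\phi(0, \cdot)$ is unimodular. So $\phi(0,w) = \det(u,w)$ with $u$
  unimodular, and we may take $Fx = -\phi(x,0)\,u'$.
\end{proof}

By \textsc{Brunovsk\'y}'s theorem \cite{Bru}, a reachable system with two
inputs over a field~$L$ becomes a pair of shift registers after an
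invertible substitution $(x,u) \mapsto (Px, Fx+Gu)$. This means that
$L^{n} \oplus L^{2}$ has coordinates
$\xi_{0}, \dots, \xi_{a}, \eta_{0}, \dots, \eta_{b}$ in which the input is
$(\xi_{a}, \eta_{b})$, the state is $(\xi_{i}, \eta_{j})_{i<a,\,j<b}$, and
the next state is $(\xi_{i+1}, \eta_{j+1})_{i<a,\,j<b}$. The {\it
controllability indices\/} $a \geq b \geq 0$ satisfy $a+b=n$, and
$b \geq 1$ if and only if $B$ has rank two.

Let $P_{r}$ denote the polynomials in~$s$ of degree at most~$r$. We
identify $\phi = \sum f_{i} \xi_{i} + \sum g_{j} \eta_{j}$ with the pair
$(f,g) \in P_{a} \times P_{b}$, where $f = \sum f_{i} s^{i}$ and
$g = \sum g_{j} s^{j}$. Then there is a constant $\kappa \in L^{\times}$
with
\begin{equation}
  \label{eq:kappa}
  \Delta(\phi) = \kappa \cdot \res(f,g) \ ,
\end{equation}
where $\res$ is the resultant for the formal degrees $a$ and~$b$. Indeed,
the substitution multiplies $\Delta$ by a non-zero constant. In the new
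coordinates, $x_{n}$ lists the last $a$ values of the first input and the
last $b$ values of the second. Deleting the corresponding rows and
columns leaves the \textsc{Sylvester} matrix of $f$ and~$g$, up to order.

\medbreak

Suppose that $b \geq 1$, that $\res(f,g) \neq 0$, and that the leading
coefficient $w = g_{b}$ is non-zero. Expand
\[
  w^{2} f/g = p(s) + \sum_{i \geq 0} h_{i} s^{-i-1} \ , \qquad
  p \in P_{a-b} \ ,
\]
and let $H = H(f,g) = (h_{i+j})_{0 \leq i,j < b}$. Write $\tau(x)$ for the
coefficient of $s^{b-1}$ in the remainder of~$x$ modulo~$g$. Then $H$ is
the matrix of the form $(x,x') \mapsto \tau(wfxx')$ on $L[s]/(g)$. So
$\det H$ is, up to sign, the norm of~$wf$. We fix the sign of the
resultant by the resulting formula
\begin{equation}
  \label{eq:res}
  \res(f,g) = w^{a-b} \det H \ .
\end{equation}
If $g$ has $b$ distinct roots $\theta_{i}$ in~$L$, \textsc{Lagrange}
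interpolation gives
\begin{equation}
  \label{eq:diag}
  H \cong \big\langle f(\theta_{1}) g'(\theta_{1}), \dots,
  f(\theta_{b}) g'(\theta_{b}) \big\rangle \ .
\end{equation}

We can use $(w, p, H, h_{2b-1})$ as coordinates for $(f,g)$, subject only
to $w \neq 0$ and $\det H \neq 0$. The lower coefficients~$\gamma$ of
$g/w$ are recovered from $H\gamma = -(h_{b}, \dots, h_{2b-1})^{T}$, and
$wf$ is the polynomial part of
$(g/w)\,(p + \sum_{i<2b} h_{i} s^{-i-1})$. Both changes of coordinates are
given by polynomials over~$\bZ$ in the coordinates, $w^{-1}$ and
$(\det H)^{-1}$.

For $n$ even, the isometry class of~$H$ extends across $w = 0$. Let
$\res(f,g) \neq 0$. Every $x \in P_{n-2}$ is uniquely of the form
$x'f + x''g$ with $x' \in P_{b-1}$ and $x'' \in P_{a-1}$. Since the
coefficient of~$s^{n-1}$ vanishes and $(f_{a}, g_{b}) \neq 0$, there is a
unique scalar $\lambda(x)$ with
\[
  (x'_{b-1},\ x''_{a-1}) = \lambda(x) \cdot (g_{b},\ -f_{a}) \ .
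\]

\begin{definition}
  \label{def:beta}
  Let $n$ be even, $b \geq 1$ and $r = n/2 - 1$. The {\it \textsc{Hankel}
  form\/} $\beta(f,g)$ is the symmetric bilinear form induced by
  $(x,x') \mapsto \lambda(xx')$ on the $b$-dimensional space
  $P_{r}/gP_{r-b}$, where $P_{-1} = 0$.

  For a system over~$R$ we fix \textsc{Brunovsk\'y} coordinates over~$K$
  once and for all. The \textsc{Hankel} form of a cyclisation over an
  extension of~$K$ is that of the pair $(f,g)$ given by
  Lemma~\ref{lem:Delta}.
\end{definition}

\begin{lemma}
  \label{lem:beta}
  The form $\beta(f,g)$ is well defined and non-degenerate.
  \begin{enumerate}
  \item We have $\beta(tf,tg) \cong \beta(f,g)$ for $t \neq 0$, and
    $\beta(f,g) \cong H(f,g)$ if $g_{b} \neq 0$.
  \item Over $K_{v}$ or~$\bR$, its isometry class is locally constant,
    and its determinant is $\res(f,g)$ modulo squares.
  \item If $f$ and $g$ have coefficients in~$\oo_{v}$ and $\res(f,g)$ is
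    a unit, it is represented by an invertible matrix over~$\oo_{v}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Regard $f$ and~$g$ as binary forms of degrees $a$ and~$b$. The quotient
  $\Lambda = L[s,t]/(f,g)$ is a graded complete intersection of finite
  length. Its socle is therefore one-dimensional, of degree $n-2$, and
  multiplication into the socle is a perfect pairing
  \cite[Chapter~21]{Eis}. The kernel of~$\lambda$ is
  $fP_{b-2} + gP_{a-2}$, so $\lambda$ identifies $\Lambda_{n-2}$
  with~$L$. Since $r < a$ we have $\Lambda_{r} = P_{r}/gP_{r-b}$. This
  proves the first assertion.

  Scaling $(f,g)$ by~$t$ multiplies $\lambda$ by~$t^{-2}$. If
  $w = g_{b} \neq 0$, then $\Lambda_{r} = L[s]/(g)$ and
  $\lambda(x) = \tau(x/wf)$; multiplication by~$wf$ is thus an isometry
  from $H$ to~$\beta$. This gives~(1).

  The functional~$\lambda$ depends continuously on $(f,g)$, and a
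  complement of $gP_{r-b}$ remains one for nearby~$g$. So the isometry
  class is locally constant, and the rest of~(2) follows from
  \eqref{eq:res} by density. In case~(3) the construction can be carried
  out over~$\oo_{v}$, and it reduces to the non-degenerate form of the
  reduced pair.
\end{proof}

\section{Local cyclisability implies cyclisability}
\label{sec:main}

\subsection*{Three or more inputs}

We begin with a variant of a standard stable range argument.

\begin{lemma}
  \label{lem:avoid}
  Let $M$ be a finitely generated free $R$-module, $z \in M$, and $N$ a
  submodule such that $Rz + N$ has rank at least two. Then some element
  of $z+N$ is non-zero modulo every prime modulo which $Rz+N$ is
  non-zero.
\end{lemma}

\begin{proof}
  Choose a basis $(e_{i})$ of~$M$ with $N = \bigoplus d_{i} R e_{i}$ and
  $d_{1} \mid d_{2} \mid \cdots$. By the rank condition we may add an
  element of~$N$ to~$z$ so that the greatest common divisor~$e$ of the
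  coordinates $z_{2}, z_{3}, \dots$ is non-zero. Choose $t \in R$ such
  that $z_{1} + td_{1}$ is prime to each prime divisor of~$e$ that does
  not divide~$d_{1}$. If $z + td_{1}e_{1}$ vanishes modulo~$v$, then
  $v \mid e$ and hence $v \mid d_{1}$. So $N$ and $z$ vanish modulo~$v$.
\end{proof}

\begin{proposition}
  \label{prop:three}
  If $m \geq 3$ and the reachable system $(A,B)$ is $c$-cyclisable over
  every~$\oo_{v}$, then it is $c$-cyclisable over~$R$.
\end{proposition}

\begin{proof}
  If $R$ has only finitely many primes, let $S$ consist of all of them.
  Otherwise let $S$ be the finite set of primes with $\dim V(v) = 1$.

  For $v \in S$ choose a chain over~$\oo_{v}$ with determinant~$c$. By
  Lemma~\ref{lem:field}~(2) and rescaling, we may assume that the
  ideal~$J_{v}$ of its first $n-1$ members is non-zero. Suppose that
  $u_{0}, \dots, u_{n-2} \in R^{m}$ are congruent to the local inputs
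  modulo~$vJ_{v}$. Then $J\oo_{v} = J_{v}$, and $c$ lies in the coset
  \eqref{eq:coset} over~$\oo_{v}$. It is thus enough to satisfy these
  congruences while making $J$ prime to every $v \notin S$: then $c$ lies
  in \eqref{eq:coset} at every prime, hence over~$R$. If $S$ contains all
  primes we are done.

  Otherwise we choose the inputs successively, subject to the congruences
  and to the following conditions, which hold for $j=0$:
  \begin{itemize}
  \item for $v \notin S$, the vectors $x_{1}, \dots, x_{j}$ are
    independent modulo~$v$, and $\dim U_{j}(v) \geq \min(n, j+2)$;
  \item $\rk U_{j} \geq \min(n, j+3)$.
  \end{itemize}

  Suppose that this has been done for some $j \leq n-2$. Let $T$ be the
  finite set of primes $v \notin S$ with $\dim U_{j}(v) < \rk U_{j}$. If
  $\rk U_{j} < n$, add to~$T$ one further prime $v_{0} \notin S$. For
  each $v \in T$, Lemma~\ref{lem:field}~(1) gives a residue class
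  of~$u_{j}$ for which $Ax_{j+1} \notin U_{j}(v)$, and hence
  $x_{j+1} \notin Y_{j}(v)$. These classes and the congruences at~$S$
  define a coset $u + \mathfrak{a}R^{m}$, where the non-zero
  ideal~$\mathfrak{a}$ involves only primes in $S \cup T$.

  Apply Lemma~\ref{lem:avoid} to $M = R^{n}/(R^{n} \cap KY_{j})$, with
  $z$ the image of $Ax_{j} + Bu$ and $N$ the image of~$\mathfrak{a}V$.
  Over~$K$, and modulo each $v \notin S \cup T$, the module $Rz+N$ agrees
  with the image of~$U_{j}$, which has dimension at least two. We obtain
  $u_{j}$ in the coset such that $x_{j+1} \notin Y_{j}(v)$ for all
  $v \notin S$.

  For $v \in T$ we have $\dim U_{j+1}(v) = \dim U_{j}(v) + 1 \geq j+3$.
  For the other $v \notin S$ we have
  $\dim U_{j+1}(v) \geq \rk U_{j} \geq \min(n, j+3)$. If $\rk U_{j} < n$,
  the prime~$v_{0}$ shows that $\rk U_{j+1} > \rk U_{j}$. This completes
  the induction. Finally $(Y_{n-1} + V)(v) = U_{n-2}(v) = k_{v}^{n}$ for
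  $v \notin S$, by \eqref{eq:U}. So $J$ is prime to these~$v$.
\end{proof}

\subsection*{Approximation of Hankel matrices}

Let $H = (h_{i+j})$ be a \textsc{Hankel} matrix of size $b \geq 2$ with
corner entry $u = h_{0} \neq 0$, and put $h(z) = \sum h_{i} z^{i}$. Define
a scalar~$\gamma$ and a power series $h'(z) = \sum h'_{i} z^{i}$ by
\[
  k(z) := u/h(z) = 1 + \gamma z - u^{-1} z^{2} h'(z) \ ,
\]
and let $H' = (h'_{i+j})$, of size $b-1$. Then $H \mapsto (u, \gamma, H')$
is a bijection onto all such triples with $u \neq 0$. In both directions
it is given by polynomials over~$\bZ$ in the coordinates and~$u^{-1}$.
Moreover
\[
  k(x)k(y)\, \frac{xh(x) - yh(y)}{x-y}
  = u\, \frac{xk(y) - yk(x)}{x-y}
  = u + xy\, \frac{xh'(x) - yh'(y)}{x-y} \ .
\]
The first fraction is $\sum h_{i+j} x^{i} y^{j}$, and multiplication
by~$k$ is a unipotent triangular transformation. Therefore
\begin{equation}
  \label{eq:schur}
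  H \cong \langle u \rangle \oplus H' \qquad \text{and} \qquad
  \det H = u \det H' \ .
\end{equation}

\begin{proposition}
  \label{prop:hankel}
  Let $S$ be a non-empty finite set of primes containing the divisors
  of~$2$, and let $Q$ be an invertible symmetric matrix over~$R_{S}$. For
  $v \in S$ let $H_{v}$ be a \textsc{Hankel} matrix over~$K_{v}$ with
  $H_{v} \cong Q$ and $\det H_{v} = \det Q$. Then there are
  \textsc{Hankel} matrices $H$ over~$R_{S}$ with $\det H = \det Q$ which
  are arbitrarily close to all the~$H_{v}$.
\end{proposition}

\begin{proof}
  We use induction on the size~$b$. For $b=1$ we have $H_{v} = Q$. Let
  $b \geq 2$. By rescaling we may assume that the corner entry~$u_{v}$
  of~$H_{v}$ is non-zero. Choose $x_{v} \in K_{v}^{b}$ with
  $Q(x_{v}, x_{v}) = u_{v}$, and choose a unimodular $x \in R_{S}^{b}$
  close to all the~$x_{v}$. (Take the first coordinate non-zero, and the
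  second congruent to~$1$ modulo the primes outside~$S$ that divide the
  first.) Then $u = Q(x,x)$ is close to~$u_{v}$, and in particular is
  non-zero.

  Let $S'$ be $S$ together with the primes dividing~$u$. Completing $x$
  to a basis of determinant~$1$ and orthogonalising, we obtain an
  invertible symmetric matrix~$Q'$ over~$R_{S'}$ with
  $Q \cong \langle u \rangle \oplus Q'$ and $\det Q = u \det Q'$.

  For every $v \in S'$ we now find a \textsc{Hankel} matrix
  $\tilde H_{v} \cong Q$ with corner entry~$u$ and determinant $\det Q$.
  If $v \in S$, take the coordinates $(u_{v}, \gamma_{v}, H'_{v})$
  of~$H_{v}$, replace $u_{v}$ by~$u$, and rescale~$H'_{v}$. The result is
  close to~$H_{v}$, hence isometric to it.

  If $v \in S' \setminus S$, we construct $\tilde H_{v}$
  over~$\oo_{v}$. There is $x' \in \oo_{v}^{b}$ with $Q(x,x') = 1$. As
  $v \mid u$, the \textsc{Gram} matrix~$G$ of $x$ and~$x'$ is invertible.
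  Hence $Q \cong G \oplus \langle d_{3}, \dots, d_{b} \rangle$
  over~$\oo_{v}$, with units~$d_{j}$. After multiplying $x'$ by a unit we
  may assume that the change of basis has determinant~$1$. Being
  symmetric of size two, $G$ is a \textsc{Hankel} matrix, and its corner
  entry is~$u$. The $j$th leading minor~$D_{j}$ of a \textsc{Hankel}
  matrix is an affine function of~$h_{2j-2}$ with slope~$D_{j-1}$. We can
  therefore extend~$G$ to a \textsc{Hankel} matrix over~$\oo_{v}$ with
  $D_{j} = d_{j} D_{j-1}$ for $j \geq 3$. By successive orthogonalisation
  this matrix is isometric to
  $G \oplus \langle d_{3}, \dots, d_{b} \rangle$, and it has the same
  determinant.

  Let $(u, \tilde\gamma_{v}, \tilde H'_{v})$ be the coordinates
  of~$\tilde H_{v}$. By \eqref{eq:schur} and \textsc{Witt} cancellation,
  $\tilde H'_{v} \cong Q'$ and $\det \tilde H'_{v} = \det Q'$. The
  induction hypothesis gives a \textsc{Hankel} matrix~$H'$ over~$R_{S'}$,
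  of determinant $\det Q'$, close to all the~$\tilde H'_{v}$. Choose
  $\gamma \in R_{S'}$ close to the~$\tilde\gamma_{v}$. The matrix~$H$ with
  coordinates $(u, \gamma, H')$ has entries in~$R_{S'}$ and determinant
  $\det Q$. It is close to~$\tilde H_{v}$ for all $v \in S'$, and so it is
  also integral at the primes in $S' \setminus S$.
\end{proof}

\subsection*{From Hankel matrices to cyclisations}

The parity of~$n$ enters in the next step. For $n$ odd, the freedom to
choose the leading coefficient of~$g$ lets us construct the global form
that has to be assumed for $n$ even.

\begin{proposition}
  \label{prop:res}
  Let $a \geq b \geq 1$ and $n = a+b$. Let $S$ be a non-empty finite set
  of primes containing the divisors of~$n!$, and let $d$ be a unit
  of~$R_{S}$. For $v \in S$ let $(f_{v}, g_{v}) \in P_{a} \times P_{b}$ be
  a pair over~$K_{v}$ with resultant~$d$. If $n$ is even, assume that
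  there is a symmetric matrix~$Q_{0}$ over~$R_{S}$ with $\det Q_{0} = d$
  and $Q_{0} \cong \beta(f_{v}, g_{v})$ for all $v \in S$. Then there are
  pairs over~$R_{S}$ with resultant~$d$ which are arbitrarily close to
  all the $(f_{v}, g_{v})$.
\end{proposition}

\begin{proof}
  By rescaling we may assume that the leading coefficients~$w_{v}$ of
  the~$g_{v}$ are non-zero. Put $H_{v} = H(f_{v}, g_{v})$, and let
  $\varepsilon \in \{0,1\}$ be the parity of~$n$. We first find
  $w \in R_{S}$ close to the~$w_{v}$, and a symmetric matrix~$Q_{0}$
  over~$R_{S}$, such that
  \begin{itemize}
  \item $\det Q_{0} = d w^{\varepsilon}$;
  \item $Q_{0} \cong H_{v}$ for $v \in S$;
  \item for $v \notin S$ there are units $e_{i} \in \oo_{v}$ with
    $Q_{0} \cong \langle w^{\varepsilon} e_{0}, e_{1}, \dots, e_{b-1}
    \rangle$.
  \end{itemize}
  For $n$ even we take the given~$Q_{0}$ and any~$w$ close to
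  the~$w_{v}$. For $n$ odd, \eqref{eq:res} allows us to write
  $H_{v} \cong \langle d_{1,v}, \dots, d_{b,v} \rangle$ with
  $\prod_{i} d_{i,v} = dw_{v}$. Choose successively pairwise coprime
  $d_{i} \in R_{S}$ close to the~$d_{i,v}$. Then
  $Q_{0} = \langle d_{1}, \dots, d_{b} \rangle$ and
  $w = d^{-1} \prod_{i} d_{i}$ are as required.

  Let $S'$ be $S$ together with the primes dividing~$w$. Multiplying the
  first row and the first column of~$Q_{0}$ by
  $w^{-(a-b+\varepsilon)/2}$ gives an invertible matrix $Q \cong Q_{0}$
  over~$R_{S'}$ with $\det Q = d w^{b-a}$.

  For every $v \in S'$ we now find a pair $(\tilde f_{v}, \tilde g_{v})$
  with resultant~$d$, such that $\tilde g_{v}$ has leading
  coefficient~$w$ and $H(\tilde f_{v}, \tilde g_{v}) \cong Q$. If
  $v \in S$, we replace the coordinate~$w_{v}$ by~$w$ and
  rescale~$H_{v}$. The new pair is close to the old one.

  If $v \in S' \setminus S$, we construct the pair over~$\oo_{v}$. Put
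  \[
    g = (ws-1)(s-1)(s-2) \cdots (s-b+1) \ .
  \]
  For $f \in P_{a}$ with coefficients in~$\oo_{v}$, the values
  $t_{0} = w^{a} f(1/w)$ and $t_{i} = f(i)$, $1 \leq i < b$, can be
  prescribed arbitrarily in~$\oo_{v}$. Indeed, modulo~$v$ they are the
  leading coefficient of~$f$ and its values at $b-1$ distinct points. We
  take them to be units. Each $g'(i)$ is a unit, and $g'(1/w)$ is
  $w^{2-b}$ times a unit. By \eqref{eq:diag},
  \[
    H(f,g) \cong \langle w^{2-n} t_{0} e'_{0},\ t_{1} e'_{1},\ \dots,\
    t_{b-1} e'_{b-1} \rangle
  \]
  with units $e'_{i}$ independent of~$f$. So we can choose the~$t_{i}$ to
  make $H(f,g) \cong Q_{0}$. The resultant is the unit
  $\pm t_{0} \cdots t_{b-1}$, and by \eqref{eq:res} it equals~$d$ modulo
  squares. Multiplying $t_{0}$ by the square of a unit, we make it equal
  to~$d$.

  All the matrices $H(\tilde f_{v}, \tilde g_{v})$ have determinant
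  $dw^{b-a} = \det Q$. Proposition~\ref{prop:hankel} approximates them by
  a \textsc{Hankel} matrix~$H$ over~$R_{S'}$ with this determinant.
  Approximate the remaining coordinates $p$ and~$h_{2b-1}$ over~$R_{S'}$
  as well. The pair with coordinates $(w, p, H, h_{2b-1})$ has
  coefficients in~$R_{S'}$ and resultant~$d$. It is close to
  $(\tilde f_{v}, \tilde g_{v})$ for every $v \in S'$, so its coefficients
  lie in~$R_{S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The conditions are necessary; in~(2), take for~$q$ the \textsc{Hankel}
  form of a cyclisation over~$R$. For $m \geq 3$ they are sufficient by
  Proposition~\ref{prop:three}.

  Let $m=2$ and put $d = c/\kappa$, with $\kappa$ as in
  \eqref{eq:kappa}. If $n$ is even, diagonalise~$q$. By
  Lemma~\ref{lem:beta}~(2), $d/\det q$ is a square in every~$K_{v}$.
  Multiplying one entry by it, we obtain a matrix~$Q_{0}$ of
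  determinant~$d$ which is isometric to~$q$ over every~$K_{v}$.

  Choose a non-empty finite set~$S$ so large that $n!$ and $d$ are units
  of~$R_{S}$, and that the linear isomorphism $\phi \mapsto (f,g)$, its
  inverse, and~$Q_{0}$ (if $n$ is even) are defined over~$R_{S}$. For
  $v \in S$ the hypothesis and Lemma~\ref{lem:Delta} provide
  functionals~$\phi_{v}$ over~$\oo_{v}$ with $\Delta(\phi_{v}) = c$. The
  corresponding pairs satisfy the assumptions of
  Proposition~\ref{prop:res}. We obtain a functional~$\phi$ over~$R_{S}$
  with $\Delta(\phi) = c$, as close to the~$\phi_{v}$ as we wish. It is
  then defined over~$R$, and Lemma~\ref{lem:Delta} finishes the proof.
\end{proof}

\section{Coefficient assignability implies cyclisability over $\bR[y]$}
\label{sec:real}

\subsection*{Winding numbers}

Let $(A,B)$ be reachable over~$\bR[y]$, with $m=2$ and $n$ even. For
$y \in \bR$ let $\Delta_{y}$ be the polynomial~$\Delta$ of the real system
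$(A(y), B(y))$, and let $a(y) \geq b(y) \geq 0$ be its indices.

In \textsc{Brunovsk\'y} coordinates at~$y$, the plane $E_{y}(s:t)$ has the
basis $N_{1}, N_{2}$, where $N_{1}$ is given by
$\xi_{i} = s^{i} t^{a(y)-i}$, $\eta = 0$, and $N_{2}$ by $\xi = 0$,
$\eta_{j} = s^{j} t^{b(y)-j}$. The planes are thus the kernels of a
continuous family of matrices of constant rank, and they form a vector
bundle. Since $a(y) \equiv b(y) \bmod 2$, replacing $(s,t)$ by $(-s,-t)$
multiplies both basis vectors by the same sign. So the bundle is
orientable, hence trivial.

The values $\phi(N_{1})$ and $\phi(N_{2})$ are the binary forms $f$
and~$g$. Hence $\omega_{y}(\phi)$ is defined whenever
$\Delta_{y}(\phi) \neq 0$. Such functionals are dense, and winding numbers
are locally constant, so they realise all of~$I(y)$.

\begin{lemma}
  \label{lem:winding}
  Fix $y \in \bR$ and \textsc{Brunovsk\'y} coordinates at~$y$. There are
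  $e \in \bZ$ and $\epsilon = \pm 1$ such that
  \[
    2\omega_{y}(\phi) = e + \epsilon \cdot \sig \beta(f,g)
  \]
  whenever $\Delta_{y}(\phi) \neq 0$, where the signature is read as~$0$
  if $b(y) = 0$. The set $I(y)$ consists of $b(y)+1$ consecutive
  integers, and the sign of $\Delta_{y}(\phi)$ is determined by
  $\omega_{y}(\phi)$.
\end{lemma}

\begin{proof}
  The number $2\omega_{y}(\phi)$ is the degree of the self-map of
  $\bR P^{1}$ obtained by projectivising our loop. The basis
  $N_{1}, N_{2}$ differs from the fixed trivialisation by a loop in
  $PGL_{2}(\bR)$. So this degree is $e \pm \deg [f:g]$, with $e$ and the
  sign independent of~$\phi$. Here $f$ and $g$ are evaluated on the unit
  circle.

  If $b(y) = 0$, then $g$ is a non-zero constant, $\deg [f:g] = 0$, and
  $\Delta_{y}$ is a constant multiple of~$g^{n}$; all claims follow. Let
  $b(y) \geq 1$, and suppose first that $g$ has full degree and simple
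  roots. Up to a fixed sign, $\deg [f:g]$ is the sum of the signs of
  $f(\theta) g'(\theta)$ over the real roots~$\theta$ of~$g$. This is the
  signature of $H(f,g)$: the real roots contribute as in
  \eqref{eq:diag}, and a pair of complex roots contributes a hyperbolic
  plane. The general case follows by continuity.

  By \eqref{eq:diag} and interpolation, every signature of a form of
  rank~$b(y)$ occurs. The signature determines the sign of
  $\det \beta(f,g)$, and hence that of $\res(f,g)$.
\end{proof}

\subsection*{From winding numbers to cyclisations}

\begin{proposition}
  \label{prop:real}
  If any two of the sets $I(y)$ meet, the system is cyclisable
  over~$\bR[y]$.
\end{proposition}

\begin{proof}
  Finite intervals of integers which meet pairwise have a common
  element~$\omega$. For each $y_{0} \in \bR$ choose a real
  functional~$\phi_{y_{0}}$ with $\Delta_{y}(\phi_{y_{0}}) \neq 0$ and
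  $\omega_{y}(\phi_{y_{0}}) = \omega$ at $y = y_{0}$. Both conditions
  persist for $y$ near~$y_{0}$. By Lemma~\ref{lem:winding}, the sign of
  $\Delta_{y_{0}}(\phi_{y_{0}})$ is therefore a locally constant function
  of~$y_{0}$. Call it~$c$.

  Outside a finite set $Z \subset \bR$, the \textsc{Brunovsk\'y}
  coordinates over $K = \bR(y)$ specialise to such coordinates at~$y$,
  and $\kappa(y)$ is finite and non-zero. For $y \notin Z$, all
  functionals with $\Delta_{y} \neq 0$ and winding number~$\omega$ have
  \textsc{Hankel} forms with the same number $\nu(y)$ of negative
  squares, again by Lemma~\ref{lem:winding}. The function~$\nu$ is
  locally constant on $\bR \setminus Z$, and $(-1)^{\nu(y)}$ is the sign
  of $c/\kappa(y)$.

  For $1 \leq i < b$ choose a polynomial~$d_{i}$ with all its roots
  in~$Z$ which, outside~$Z$, is negative exactly where $\nu(y) \geq i$.
  Put
  \[
    d_{b} = \frac{c}{\kappa\, d_{1} \cdots d_{b-1}} \ , \qquad
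    q = \langle d_{1}, \dots, d_{b} \rangle \ .
  \]
  Then $q$ has determinant $c/\kappa$, and has $\nu(y)$ negative squares
  at each $y \notin Z$. We verify the condition of
  Theorem~\ref{thm:main}~(2) for this form.

  Let $v$ be the prime $y - y_{0}$. The polynomial
  $\Delta(\phi_{y_{0}})/c$ is positive at~$y_{0}$, so it has an $n$th
  root $t \in \oo_{v}^{\times}$. Then $\phi_{y_{0}}/t$ gives a cyclisation
  over~$\oo_{v}$ with determinant~$c$. Its \textsc{Hankel} form is
  isometric to that of~$\phi_{y_{0}}$, which is defined over~$K$ and has
  $\nu(y)$ negative squares for $y \neq y_{0}$ near~$y_{0}$. A form
  over~$K_{v}$ is a sum of forms $\langle \pm 1 \rangle$ and
  $\langle \pm (y-y_{0}) \rangle$, and is determined by its rank and its
  signatures on the two sides of~$y_{0}$. So the \textsc{Hankel} form is
  isometric to $q \otimes K_{v}$.

  If $k_{v} = \bC$, a cyclisation with determinant~$c$ exists by
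  Lemma~\ref{lem:local}. Forms over~$K_{v}$ are then determined by rank
  and determinant, so Lemma~\ref{lem:beta}~(2) shows that its
  \textsc{Hankel} form is isometric to $q \otimes K_{v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
  For $m=1$ the system is cyclisable, so all statements hold. Let
  $m \geq 2$. If $n$ is odd, every element of $\bR$ or~$\bC$ is an $n$th
  power, and Lemma~\ref{lem:local} and Theorem~\ref{thm:main}~(1) apply.

  Let $n$ be even. We know that (1) implies~(2). Assigning the polynomial
  $(s^{2}+1)^{n/2}$ shows that (2) implies~(3). For $m=2$, statement~(4)
  implies~(1) by Proposition~\ref{prop:real}. For $m \geq 3$ it does so
  by Lemma~\ref{lem:local} and Theorem~\ref{thm:main}~(1), with $c$ the
  common sign, or $c=1$ if $B$ has rank one at no real point. It remains
  to deduce (4) from~(3).

  Suppose $m=2$. Since $A(y) + B(y)F(y)$ has no real eigenvalue, the map
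  $(x,u) \mapsto u - F(y)x$ is injective on every plane $E_{y}(s:t)$, and
  hence bijective. Its first component is a functional which depends
  continuously on~$y$ and is non-zero on each of these planes. Its
  winding number is independent of~$y$, and lies in every~$I(y)$.

  Suppose $m \geq 3$. Let $M$ be a real $n \times n$ matrix without real
  eigenvalues. The spectral projection for the upper half plane
  identifies $\bR^{n}$ with a complex vector space, and so orients it.
  Let $o(M) = \pm 1$ compare this orientation with the standard one. The
  function~$o$ is locally constant, and
  $o(PMP^{-1}) = \operatorname{sign}(\det P) \cdot o(M)$. The monic
  polynomials of degree~$n$ without real roots form a convex set, so $o$
  takes a single value~$o_{n}$ on their companion matrices. If $x$ is a
  cyclic vector for~$M$, it follows that
  $\det(x, Mx, \dots, M^{n-1}x)$ has sign $o_{n} \cdot o(M)$.

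  Apply this to $M = A(y) + B(y)F(y)$ at a point where the image
  of~$B(y)$ is a line~$\bR x$. The determinant does not change if $M$ is
  replaced by~$A(y)$. So the sign at~$y$ is
  $o_{n} \cdot o(A(y) + B(y)F(y))$, which does not depend on~$y$.
\end{proof}

\section{Quadratic reciprocity and cyclisability over $\bZ$}
\label{sec:Z}

\subsection*{Hasse invariants}

The \textsc{Hasse} invariant of $\langle d_{1}, \dots, d_{b} \rangle$
over~$\bQ_{p}$, $p \leq \infty$, is the product of the \textsc{Hilbert}
symbols $(d_{i}, d_{j})_{p}$ for $i<j$. We use the following classical
fact \cite[Chapter~IV]{Ser}. Let $d \in \bQ^{\times}$, and for each
$p \leq \infty$ let $q_{p}$ be a form over~$\bQ_{p}$ of rank~$b$ and
determinant~$d$ modulo squares. Then the $q_{p}$ are the completions of a
rational form if and only if their \textsc{Hasse} invariants are almost
all~$1$ and have product~$1$.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
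  By Lemma~\ref{lem:local} the system is $c$-cyclisable over
  every~$\bZ_{p}$. In view of Theorem~\ref{thm:main}~(1) we may assume
  that $m=2$ and $n$ is even. Put $d = c/\kappa$. The \textsc{Hankel}
  forms of the local cyclisations have rank~$b$ and determinant~$d$.

  Call a prime {\it good\/} if it is odd, if $\kappa$ is a unit at it,
  and if the isomorphism $\phi \mapsto (f,g)$ and its inverse are
  integral at it. Almost all primes are good. At a good prime every local
  cyclisation has \textsc{Hasse} invariant~$1$, by
  Lemma~\ref{lem:beta}~(3).

  By Theorem~\ref{thm:main}~(2), the system is thus $c$-cyclisable if and
  only if the product of the \textsc{Hasse} invariants of some family of
  local cyclisations equals the \textsc{Hasse} invariant of some real
  form of rank~$b$ whose determinant has the sign of~$d$. A real form
  with $j$ negative squares has invariant $(-1)^{j(j-1)/2}$. For $b=1$
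  all invariants are~$1$. For $b \geq 3$, and for $b=2$ with $d>0$, both
  values are available at the real place. For $b=2$ and $d<0$ only the
  value~$1$ is available. This is the exceptional case.

  If $B$ has rank at least two modulo every prime, the hypothesis holds
  for both signs~$c$, and at least one of them is not exceptional.

  Finally, the primes modulo which $B$ has rank one can be computed. So
  can the \textsc{Brunovsk\'y} coordinates over~$\bQ$, and with them the
  primes that are not good. For each of these finitely many~$p$, the
  existence of a cyclisation over~$\bZ_{p}$ with given determinant, and
  with given \textsc{Hasse} invariant where applicable, is a first order
  statement about~$\bQ_{p}$. Such statements are decidable \cite{Coh}.
\end{proof}

\subsection*{The two examples}

The system \eqref{eq:example} is reachable if $\alpha$ is prime
to~$\rho\mu$. We can take as \textsc{Brunovsk\'y} coordinates
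\[
  \xi = (x_{1},\ x_{3},\ u_{1}) \ , \qquad
  \eta = (x_{2},\ \alpha x_{1} + \rho x_{4},\
          \alpha x_{3} - \rho x_{2} + \rho\mu u_{2}) \ ,
\]
where the subscripts now denote components. Let $\phi$ have coefficients
$\phi_{1}, \dots, \phi_{6}$, and put $\ell = \phi_{4} + \phi_{6}s/\mu$.
Then
\[
  f = \phi_{1} + \phi_{3}s + \phi_{5}s^{2} - \alpha\ell/\rho \ , \qquad
  g = \phi_{2} + \phi_{6}/\mu + s\ell/\rho \ .
\]
Let $M$ be the symmetric $2 \times 2$ coefficient matrix of the
\textsc{B\'ezout}ian $\big(f(s)g(t) - f(t)g(s)\big)/(s-t)$. Its
determinant is $\pm\res(f,g)$. For $\phi = u_{2}$ one finds
$\Delta(\phi) = -\alpha^{2}$ and $\det M = -\alpha^{2}/\rho^{3}\mu^{4}$.
Hence in general
\[
  \Delta(\phi) = \rho^{3} \mu^{4} \det M \ .
\]

Suppose that $\phi$ is defined over~$R$ and $\Delta(\phi) = c$ is a unit.
In both examples $\rho$ is square-free and prime to~$\mu$. Let $v$ be a
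prime dividing~$\rho$. Then $\ell$ is non-zero modulo~$v$, since otherwise
$M$ would be integral at~$v$ and $v$ would divide~$c$. Moreover
$\rho^{2} M$ is congruent modulo~$v$ to the matrix of
$\alpha\,\ell(s)\ell(t)$. So {\it $\rho^{2}M$ has a diagonal entry
congruent to $\alpha$ times a non-zero square modulo~$v$}.

\medbreak

Take $R = \bR[y]$ and $(\alpha, \rho, \mu) = (2y^{2}-1,\, y^{3}-y,\, 1)$.
Since $\det M = c/\rho^{3}$, the matrix $M(y)$ is definite throughout one
of the intervals $(-1,0)$ and $(0,1)$. But it has a positive diagonal
entry near $y = \pm 1$, and a negative one near $y=0$. This is a
contradiction. The system is not cyclisable, and by
Theorem~\ref{thm:real} it is not coefficient assignable.

\medbreak

Take $R = \bZ$ and $(\alpha, \rho, \mu) = (3, 17, 19)$. The matrix~$B$ has
rank one only modulo~$19$, where the determinants of chains are the
elements $-9t^{4}$. The squares modulo~$19$ are fourth powers, and $-1$ is
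not a square. By Lemma~\ref{lem:local} the system is $(-1)$-cyclisable
over every~$\bZ_{p}$, and it is not $1$-cyclisable over~$\bZ_{19}$.

A cyclisation over~$\bZ$ would therefore give
$\det M = -17^{-3}\,19^{-4}$, so that $M \cong \langle e, -17e \rangle$
for some $e \in \bQ^{\times}$. The symbol $(e,17)_{p}$ can be computed
with any non-zero value of~$M$ over~$\bQ_{p}$ in place of~$e$. It is~$1$
for $p = 2, 19, \infty$, because $17$ is a square there. It is~$1$ for all
other $p \neq 17$, because $M$ is invertible over~$\bZ_{p}$ and so
represents a unit. For $p = 17$ it is $(3,17)_{17} = -1$. This contradicts
\textsc{Hilbert}'s reciprocity law.

\raggedright

\end{document}
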